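\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\pcf}{\operatorname{pcf}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\cE}{\mathscr E}
\newcommand{\cH}{\mathscr H}
\newcommand{\cN}{\mathscr N}
\newcommand{\cP}{\mathscr P}
\newcommand{\cY}{\mathscr Y}
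\newcommand{\ga}{\mathfrak a}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gd}{\mathfrak d}
\newcommand{\bfV}{\mathbf V}
\newcommand{\bfW}{\mathbf W}

\begin{document}

\title[Universal models at the successor of a singular]
{Non-existence of universal models at the successor of a strong limit singular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in ZFC that if $\aleph_\omega$ is a strong limit, then a universal
Boolean algebra, or a universal group, of cardinality $\aleph_{\omega+1}$
exists if and only if $2^{\aleph_\omega}=\aleph_{\omega+1}$. The same holds at
every strong limit singular $\mu<\aleph_\mu$. If such a $\mu$ has uncountable
cofinality and $2^\mu>\mu^+$, then even a certain simple theory of cardinality
$\cf(\mu)$ has no universal model in $\mu^+$. This also happens in every
Prikry extension in which $2^\mu>\mu^+$. So the theorem of Po\'or and Shelah on
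universal graphs does not extend to simple theories, which answers one of
their questions.
\end{abstract}

\maketitle
\numberwithin{equation}{section}
\setcounter{section}{-1}

\centerline{Annotated Content}
\medskip

\noindent \S0\quad Introduction, pg.\ \pageref{s0}
\smallskip

\noindent \S1\quad Guessing systems and the non-existence results, pg.\ \pageref{s1}
\smallskip

\noindent \S2\quad Proving that guessing systems exist, pg.\ \pageref{s2}
\smallskip

\noindent \S3\quad Putting the parts together, pg.\ \pageref{s3}

\section{Introduction}\label{s0}

\subsection{Background}

A member of a class of structures is \emph{universal in $\lambda$} if it has
cardinality $\lambda$ and embeds every member of that cardinality. For the
models of a complete theory we mean elementary embeddings. If $2^\mu=\mu^+$,
then every complete theory of cardinality at most $\mu$ with infinite models has
a saturated, hence universal, model in $\mu^+$ \cite{CK}. The problem is how
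much of this can survive when $2^\mu>\mu^+$.

Let $\mu$ be a strong limit singular cardinal with $2^\mu>\mu^+$. Here the
problem has served as a test for the possibility of forcing axioms at $\mu$.
D\v{z}amonja and Shelah \cite{DS03} forced a small universal family of graphs on
$\mu^+$, and their result was carried to other cofinalities and to small $\mu$
in \cite{CDMMS,CDM,Da}. Po\'or and Shelah \cite{PS} then obtained a single
universal graph. They showed that graphs whose edges are colored with $\mu$
colors have no universal member \cite[Claim 1.6]{PS}. They asked what happens
for theories of cardinality less than $\mu$ which are simple, or even
$\mathrm{NSOP}_2$ \cite[Question 1.5(3)]{PS}.

In the negative direction, the basic result is due to Kojman and Shelah
\cite{KS}: if $\lambda$ is regular and $\kappa^+<\lambda<2^\kappa$ for some
$\kappa$, then there is no universal linear order in $\lambda$, and so no
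universal Boolean algebra. There are related theorems for stable unsuperstable
theories \cite{KS2}, for theories with the oak property \cite{DS06} and for
groups \cite{Sh16}. The gap between $\kappa$ and $\lambda$ cannot be dropped in
general, since a universal linear order in $\aleph_1<2^{\aleph_0}$ is consistent
\cite{Sh80}. Among the successors of singular cardinals, the case that
\cite{KS} leaves open is exactly $\lambda=\mu^+<2^\mu$ with $\mu$ strong limit.

We show that, for many classes, this case is decided by ZFC.

\begin{theorem}\label{A}
Let $\mu<\aleph_\mu$ be a singular cardinal, for instance $\aleph_\omega$.
The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $2^\mu=\mu^+$.
\item There is a universal Boolean algebra in $\mu^+$.
\item There is a universal lattice in $\mu^+$.
\item There is a universal semigroup in $\mu^+$.
\end{enumerate}
If $\mu$ is a strong limit, they are also equivalent to:
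\begin{enumerate}[label=\textup{(\alph*)},start=5]
\item There is a universal group in $\mu^+$.
\end{enumerate}
\end{theorem}

Let $T_\theta$ be the theory of a random graph together with $\theta$
independent functions from another set into its vertices (Definition
\ref{Ttheta}). It is a simple theory of cardinality $\theta$.

\begin{theorem}\label{B}
Let $\mu$ be a strong limit singular cardinal of cofinality $\theta$ with
$2^\mu>\mu^+$. Assume that one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\theta>\aleph_0$ and $\mu^+\nrightarrow[\mu^+]^2_{\mu^+}$. The latter is
automatic unless $\mu$ is a limit of weakly inaccessible cardinals.
\item The universe is a generic extension by Prikry forcing with a normal
measure on $\mu$.
\end{enumerate}
Then $T_\theta$ has no universal model in $\mu^+$, and there is no universal
Boolean algebra and no universal group in $\mu^+$.
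\end{theorem}

Theorem \ref{B} applies to the models that \cite{PS} produces by Prikry forcing
and by Magidor forcing for an uncountable cofinality (Conclusion \ref{PSmodels}).
Thus there can be a universal graph in $\mu^+$ while a simple theory has no
universal model there. The method does not settle the case of linear orders;
this and the other remaining cases are listed in Question \ref{Q}.

We build on the following earlier ideas. The use of club guessing against
universality goes back to \cite{KS}. Shelah \cite{Sh1164} refutes universality at
other cardinals by attaching ordinal functions to the elements of a model and
then building a model whose functions escape them, and our argument has this
outline too. The introduction of \cite{Sh1164} also remarks, without details,
that an example from \cite{Sh1162} works when $\mu^+<2^\mu$ and $\mu$ is a strong
limit singular. So we claim no priority for the mere existence of a theory with
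no universal model in such a $\mu^+$. The proofs in \S\ref{s2} use Shelah's
``drop and fill'' method \cite[Ch.\ III]{Sh94}, and the closest results are
Theorems 2 and 3 of Eisworth and Shelah \cite{ES}. What we add is control of the
pcf structure of the cofinalities of the guessed points.

In \S\ref{s1} we define guessing systems and show that they rule out universal
models. In \S\ref{s2} we construct guessing systems from $2^\mu>\mu^+$. The two
theorems are deduced in \S\ref{s3}.

\subsection{Preliminaries}

\begin{convention}\label{conv}
From here to the end of \S\ref{s2}:
\begin{enumerate}[label=(\alph*)]
\item $\mu$ is a strong limit singular cardinal, $\theta=\cf(\mu)$ and
$\lambda=\mu^+$. So $\mu^{<\theta}=\mu$ and $\mu^\theta=2^\mu$.
\item $\langle\mu_i:i<\theta\rangle$ is an increasing sequence of infinite
cardinals with limit $\mu$ and $\mu_i^\theta=\mu_i$. If $\mu<\aleph_\mu$ we take
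$\mu_0>|\Reg\cap\mu|$.
\item For each limit ordinal $w<\lambda$, the function $e_w:\cf(w)\to w$ is
increasing, continuous and cofinal.
\item A club is a closed unbounded subset of $\lambda$ consisting of limit
ordinals, and $\chi$ is a large enough regular cardinal.
\end{enumerate}
\end{convention}

For a set $\gd$ of regular cardinals below $\mu$ and $h,k\in\prod\gd$, we write
$h<^*k$ if $\{\kappa\in\gd:h(\kappa)\ge k(\kappa)\}$ is bounded in $\mu$. We call
$\gd$ \emph{high} if any $\lambda$ members of $\prod\gd$ have a $<^*$-upper
bound. Subsets of high sets are high.

\begin{fact}\label{pcf}
Let $\ga\subseteq\Reg\cap\mu$, where every member of $\ga$ exceeds $|\ga|$.
\begin{enumerate}[label=\textup{\arabic*)}]
\item There is $\gb\subseteq\ga$ such that $\ga\setminus\gb$ is high and
$\prod\gb$ has a subset of cardinality at most $\lambda$ which is cofinal in the
pointwise order.
\item If $\mu<\aleph_\mu$, $2^\mu>\lambda$ and $\ga=\Reg\cap(\mu_0,\mu)$, then
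$\ga\setminus\gb$ is unbounded in $\mu$.
\end{enumerate}
\end{fact}

This is basic pcf theory \cite{Sh94,AM}. As $\mu$ is a strong limit,
$J_{<\lambda}[\ga]$ consists of the subsets of $\ga$ bounded in $\mu$. Let $\gb$
generate $J_{<\lambda^+}[\ga]$ over $J_{<\lambda}[\ga]$. Then
$\prod\ga/J_{<\lambda^+}[\ga]$ is $\lambda^+$-directed, and
$\cf(\prod\gb)=\max\pcf(\gb)\le\lambda$ unless $\gb$ is empty. In part 2) we have
$\max\pcf(\ga)=\cf([\mu]^{\mu_0},\subseteq)=2^\mu$.

Recall that $\kappa\nrightarrow[\kappa]^2_\kappa$ means that some
$\mathbf c:[\kappa]^2\to\kappa$ takes every value on the pairs from each subset
of $\kappa$ of cardinality $\kappa$. The following is due to Todor\v{c}evi\'c and
Shelah; see \cite{To}, \cite[Ch.\ II, \S4]{Sh94} and \cite{Ei}.

\begin{fact}\label{col}
\textup{1)} If a regular uncountable $\kappa$ has a non-reflecting stationary
subset, in particular if it is the successor of a regular cardinal, then
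$\kappa\nrightarrow[\kappa]^2_\kappa$.

\textup{2)} If $\nu$ is singular and $\kappa\nrightarrow[\kappa]^2_\kappa$ for all
large enough regular $\kappa<\nu$, then $\nu^+\nrightarrow[\nu^+]^2_{\nu^+}$.
\end{fact}

By induction, $\lambda\nrightarrow[\lambda]^2_\lambda$ holds whenever $\mu$ is
not a limit of weakly inaccessible cardinals. In particular it holds if
$\mu<\aleph_\mu$.

\section{Guessing systems and the non-existence results}\label{s1}

\subsection{The plan}

Given a model $M$ with universe $\lambda$, we build a model $N$ with elements
$a_\alpha$ $(\alpha<\lambda)$ so that an embedding $f$ of $N$ into $M$ would meet
two incompatible demands.

First, we put a graph on the $a_\alpha$ that forces $f(a_\alpha)\ge\alpha$ for
all large $\alpha$. This is where $\lambda\nrightarrow[\lambda]^2_\lambda$ is used.

Second, we guess a set $Y$ of ordinals, many of which are closed under $f$, and
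whose cofinalities form a high set. The model $N$ has an element $x$ which picks
out, for each $v\in Y$, an element $a_{u(v)}$ with $u(v)<v$. From $f(x)$ and $v$
alone one can compute in $M$ a bound, below $v$, on $f(a_{u(v)})$. There are only
$\lambda$ possible values of $f(x)$, so $u$ can be chosen in advance to dominate
all these bounds. Then $f(a_{u(v)})<u(v)$.

\begin{definition}\label{sys}
1) A sequence $\bar Y=\langle Y_i:i<\theta\rangle$ of subsets of $\lambda$, with
union $Y$, is \emph{thin} when:
\begin{enumerate}[label=(\alph*)]
\item if $i<i'$, then every member of $Y_i$ is below every member of $Y_{i'}$;
\item $|Y_i|\le\mu_i$, and $\cf(v)>\mu_i$ for every $v\in Y_i$;
\item $\{\cf(v):v\in Y\}$ is high.
\end{enumerate}
It is \emph{narrow} if in addition every $Y_i$ is a singleton.

\noindent 2) $\bar Y$ \emph{guesses} a club $E$ if $Y_i\cap E\neq\emptyset$ for
unboundedly many $i<\theta$.

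\noindent 3) A \emph{guessing system} is a family of at most $\lambda$ thin
sequences such that every club is guessed by one of them. It is \emph{narrow} if
its members are.
\end{definition}

\begin{claim}\label{dom}
Let $\bar Y$ be thin, and for $y<\lambda$ let $b_y$ be a regressive function on
$Y$. Then there is a function $u$ on $Y$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\sup(Y\cap v)<u(v)<v$ for all $v\in Y$;
\item for each $y<\lambda$, for all large enough $i<\theta$, we have
$b_y(v)<u(v)$ for all $v\in Y_i$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $\gd=\{\cf(v):v\in Y\}$. For $\kappa\in\gd$, the members of $Y$ of cofinality
$\kappa$ lie in $\bigcup\{Y_i:\mu_i<\kappa\}$. This set has cardinality less than
$\kappa$, as $\kappa>\theta$ is regular. So there is $h_y\in\prod\gd$ with
$b_y(v)<e_v(h_y(\cf v))$ for all $v\in Y$. Let $k$ be a $<^*$-upper bound of the
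$h_y$. If $v\in Y_i$ then $|Y\cap v|\le\mu_i<\cf(v)$, so $\sup(Y\cap v)<v$. Put
$u(v)=\max\{e_v(k(\cf v)),\,\sup(Y\cap v)+1\}$.
\end{proof}

\begin{claim}\label{graph}
Assume $\lambda\nrightarrow[\lambda]^2_\lambda$, and let $\Phi$ be a ternary
relation on $\lambda$. Then there is $R\subseteq[\lambda]^2$ with the following
property. If $g:\lambda\to\lambda$ and $o<\lambda$ satisfy
\[
\{\alpha,\beta\}\in R\iff\Phi(g(\alpha),g(\beta),o)
\qquad\text{for all }\alpha<\beta<\lambda,
\]
then $g(\alpha)\ge\alpha$ for all large enough $\alpha<\lambda$.
\end{claim}

\begin{proof}
Let $\mathbf c:[\lambda]^2\to\mu\times\lambda$ take every value on the pairs from
each unbounded set. For $0<\alpha<\lambda$ fix a surjection
$\pi_\alpha:\mu\to\alpha$. For $0<\alpha<\beta$ with
$\mathbf c(\alpha,\beta)=(\nu,o)$, put $\{\alpha,\beta\}$ into $R$ if and only if
$\Phi(\pi_\alpha(\nu),\pi_\beta(\nu),o)$ fails.

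Let $g$ and $o$ be as in the claim, and suppose that $g(\alpha)<\alpha$ for
unboundedly many $\alpha$. Then for some $\nu<\mu$ the set
$\{\alpha:g(\alpha)=\pi_\alpha(\nu)\}$ is unbounded. A pair from this set with
color $(\nu,o)$ violates the assumption on $g$.
\end{proof}

\subsection{A simple theory}

\begin{definition}\label{Ttheta}
The theory $T_\theta$ has unary predicates $P,Q$, a binary predicate $R$, and
unary functions $F_i$ $(i<\theta)$. It says:
\begin{enumerate}[label=(\alph*)]
\item $P$ and $Q$ partition the universe, and $R\subseteq Q^2$ makes $Q$ a model
of the theory of the random graph;
\item each $F_i$ maps $P$ into $Q$ and is the identity on $Q$;
\item for distinct $i_1,\dots,i_n$ and any $a_1,\dots,a_n\in Q$, there are
infinitely many $x\in P$ with $F_{i_\ell}(x)=a_\ell$ for all $\ell$.
\end{enumerate}
\end{definition}

The axioms that mention only $n$ given functions form an $\aleph_0$-categorical
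theory. It is interpretable in the random graph: take $P=Q^{n+1}$ with the first
$n$ projections. Simplicity is checked one formula at a time, so $T_\theta$ is
complete and simple.

\begin{claim}\label{simple}
If $\lambda\nrightarrow[\lambda]^2_\lambda$ and there is a narrow guessing system,
then $T_\theta$ has no universal model in $\lambda$.
\end{claim}

\begin{proof}
Let $\cY$ be such a system and let $M\models T_\theta$ have universe $\lambda$.
Apply Claim \ref{graph} to the relation $\Phi(z,z',o)$ given by $R^M(z,z')$, and
let $R$ be the resulting graph. For $\bar Y=\langle\{v_i\}:i<\theta\rangle\in\cY$
and $y<\lambda$, let $b_y(v_i)$ be $F_i^M(y)$ if this is less than $v_i$, and $0$
otherwise. Let $u_{\bar Y}$ be given by Claim \ref{dom}.

Take $N\models T_\theta$ of cardinality $\lambda$ with distinct elements
$a_\alpha\in Q^N$ $(\alpha<\lambda)$ and $x_{\bar Y}\in P^N$ $(\bar Y\in\cY)$ such
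that
\[
R^N(a_\alpha,a_\beta)\iff\{\alpha,\beta\}\in R,
\qquad F_i^N(x_{\bar Y})=a_{u_{\bar Y}(v_i)} .
\]
Suppose that $f$ embeds $N$ into $M$, and let $g(\alpha)=f(a_\alpha)$. There is
$\gamma<\lambda$ such that $g(\alpha)\ge\alpha$ for $\alpha\ge\gamma$. Let $E$ be
a club of ordinals above $\gamma$ that are closed under $g$. Let $\bar Y\in\cY$
guess $E$, and let $y=f(x_{\bar Y})$.

Choose $i'<i$ with $v_{i'},v_i\in E$ and with $i$ so large that
$\alpha=u_{\bar Y}(v_i)$ exceeds $b_y(v_i)$. Then $F_i^M(y)=g(\alpha)<v_i$, so
$g(\alpha)=b_y(v_i)<\alpha$. But $\alpha>v_{i'}>\gamma$, a contradiction.
\end{proof}

\subsection{Boolean algebras}

At $\aleph_\omega$ the system we can construct is not narrow. The element $x$
must then pick out $\mu$ many elements, and we cannot name them by function
symbols. We use the ideal below $x$ instead. The next definition isolates what we
need from an embedding, in a form that also suits groups.

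\begin{definition}\label{rep}
Let $M=(|M|,\preceq,*)$, where $\preceq$ is an arbitrary binary relation and $*$
is an arbitrary binary operation. Let $B$ be a Boolean algebra of cardinality
$\lambda$. A \emph{representation} of $B$ in $M$ is a pair of maps
$f,f^+:B\to M$ such that:
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} $f$ is one-to-one and $f(x\wedge x')=f(x)*f(x')$;
\item\label{R2} if $a\le x$, then $f(a)\preceq f^+(x)$;
\item\label{R3} if $z\in M$, the set $X_z=\{x\in B:z\preceq f^+(x)\}$ has
cardinality $\lambda$, and $x_0,x_1,x_2\in X_z$, then $z\preceq f(w)$ for every
$w\ge x_0\wedge x_1\wedge x_2$;
\item\label{R4} if $a\le p$ in $B$, $z\in M$ and
$f(a)\preceq z\preceq f(a\vee\neg p)$, then $z*f(p)=f(a)$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{main}
Assume that $\lambda\nrightarrow[\lambda]^2_\lambda$ and that there is a guessing
system. Then for every $M=(|M|,\preceq,*)$ of cardinality $\lambda$, some Boolean
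algebra of cardinality $\lambda$ has no representation in $M$.
\end{theorem}

For the proof, fix sets $A_{\alpha,m}$ $(\alpha<\lambda,\ m<\theta)$ such that:
\begin{itemize}
\item $\langle A_{\alpha,m}:m<\theta\rangle$ is $\subseteq$-increasing with union
$\alpha$, and $|A_{\alpha,m}|\le\mu_m$;
\item if $\beta\le\alpha$, then $A_{\beta,m}\subseteq A_{\alpha,m}$ for all large
enough $m$.
\end{itemize}
They are built by recursion. Write $\alpha$ as an increasing union of sets $A'_m$
with $|A'_m|\le\mu_m$, and let
$A_{\alpha,m}=A'_m\cup\bigcup\{A_{\beta,m}:\beta\in A'_m\}$. The next claim is a
variant of a standard fact on such matrices; compare \cite{Vi}.

\begin{claim}\label{stab}
Let $v<\lambda$ and $H\subseteq\lambda$, with $|H|\le\mu_i<\cf(v)$. Then there is
$\beta<v$ such that for every $\alpha<v$ we have
$H\cap A_{\alpha,m}\subseteq A_{\beta,m}$ for all large enough $m$.
\end{claim}

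\begin{proof}
Otherwise we can choose an increasing sequence
$\langle\beta_\xi:\xi<\mu_i^+\rangle$ in $v$ and partial functions $s_\xi$ from
$\theta$ to $H$, with unbounded domains, such that
$s_\xi(m)\in A_{\beta_{\xi+1},m}\setminus A_{\beta_\xi,m}$ for $m\in\dom(s_\xi)$.
Let $\xi<\zeta$. For large $m\in\dom(s_\xi)$ we have
$s_\xi(m)\in A_{\beta_\zeta,m}$, so $s_\xi\ne s_\zeta$. But there are only
$\mu_i^\theta=\mu_i$ partial functions from $\theta$ to $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\cY$ be a guessing system, and assume that $M$ has universe $\lambda$.

\smallskip\noindent\underline{Step A}: the functions to be dominated.

For $y,v<\lambda$ let $I(y,v)=\{z<v:z\preceq y\}$. Fix $\bar Y\in\cY$. For
$y<\lambda$ and $v\in Y$, let $b_y(v)$ be the least $b<v$ satisfying $(*)_1$
below, or $0$ if there is none.
\begin{enumerate}
\item[$(*)_1$] $b>\sup(Y\cap v)$, the ordinal $b$ is closed under $*$, and for
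every $z\in I(y,v)$ there is $z'\in I(y,v)\cap b$ with $z\preceq z'$.
\end{enumerate}
Let $u_{\bar Y}$ be given by Claim \ref{dom} for these functions. Let
$R\subseteq[\lambda]^2$ be given by Claim \ref{graph} for the relation
$\Phi(z,z',o)$ which says $z*z'\ne o$.

\smallskip\noindent\underline{Step B}: the algebra.

Let $J=\theta\times\mu\times\mu$; we call its members \emph{labels}. Let
$\Omega=([\lambda]^1\cup R)\times J$. For $S\subseteq\lambda\times J$ put
\[
[S]=\{(d,j)\in\Omega:(\alpha,j)\in S\text{ for some }\alpha\in d\}.
\]
Let $a_{\alpha,j}=[\{(\alpha,j)\}]$ and $p_j=[\lambda\times\{j\}]$. Then:
\begin{enumerate}
\item[$(*)_2$] for $\alpha\neq\beta$, we have
$a_{\alpha,j}\cap a_{\beta,j}\ne\emptyset$ if and only if
$\{\alpha,\beta\}\in R$;
\item[$(*)_3$] $[S_0]\cap[S_1]\cap[S_2]\subseteq
[(S_0\cap S_1)\cup(S_0\cap S_2)\cup(S_1\cap S_2)]$.
\end{enumerate}
Here $(*)_3$ holds because $|d|\le2$ for all $(d,j)\in\Omega$.

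Call $S$ \emph{small} if
$S\subseteq A_{\alpha,m}\times(\theta\times\sigma\times\sigma)$ for some
$\alpha<\lambda$, $m<\theta$ and $\sigma<\mu$. Singletons are small, and as $\mu$
is a strong limit there are exactly $\lambda$ small sets.

Let $T=\cY\times{}^\theta\theta$, so $|T|\le\lambda$. Choose functions
$\eta_t:\theta\to\mu$ $(t\in T)$, any two of which agree only on a bounded set.
To get them, take distinct members of ${}^\theta\mu$ and code their initial
segments by ordinals below $\mu$. For $t=(\bar Y,\varphi)\in T$ let
\[
S_t=\bigl\{\bigl(u_{\bar Y}(v),\,(i,\eta_t(i),\otp(Y_i\cap v))\bigr):\
i<\theta,\ v\in Y_i,\ u_{\bar Y}(v)\in A_{\sup Y,\,\varphi(i)}\bigr\}.
\]
For $i<\theta$ let $S_t^{<i}$ be the part of $S_t$ where the first coordinate of
the label is less than $i$. Since $\theta=\cf(\mu)$ is regular:
\begin{enumerate}
\item[$(*)_4$] each label occurs at most once in $S_t$; each $S_t^{<i}$ is small;
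and if $t\neq t'$, then $S_t\cap S_{t'}\subseteq S_{t'}^{<i}$ for some $i<\theta$.
\end{enumerate}
Put $x_t=[S_t]$. Let $B$ be the algebra of subsets of $\Omega$ generated by the
$p_j$, the $x_t$, and the sets $[S]$ with $S$ small. Then $|B|=\lambda$. Suppose
toward a contradiction that $(f,f^+)$ represents $B$ in $M$.

\smallskip\noindent\underline{Step C}: choosing a point.

By $(*)_2$ and \ref{R1}, for each $j\in J$ the function
$\alpha\mapsto f(a_{\alpha,j})$ and the ordinal $o=f(\emptyset)$ are as in Claim
\ref{graph}. Since $|J|=\mu$, there is $\gamma<\lambda$ such that
\begin{enumerate}
\item[$(*)_5$] for all $j\in J$ we have $f(p_j)<\gamma$, and
$f(a_{\alpha,j})\ge\alpha$ for all $\alpha\ge\gamma$.
\end{enumerate}
Let $E$ be a club of ordinals above $\gamma$, each of the form $\cN\cap\lambda$
for some $\cN\prec(\cH(\chi),\in)$ that includes $\mu+1$ and contains $M$, $B$,
$R$, $f$, $f^+$, $\langle S_t:t\in T\rangle$ and the matrix
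$\langle A_{\alpha,m}\rangle$.

Let $\bar Y\in\cY$ guess $E$, and write $u=u_{\bar Y}$. Let
$D=\{i:Y_i\cap E\neq\emptyset\}$, and choose $v_i\in Y_i\cap E$ for $i\in D$.
Choose $\varphi\in{}^\theta\theta$ with $u(v_i)\in A_{\sup Y,\,\varphi(i)}$ for
all $i\in D$. Let $t=(\bar Y,\varphi)$ and $y=f^+(x_t)$.

Fix $i\in D$, not the least member of $D$, such that $b_y(v_i)<u(v_i)$. Write
$v=v_i$ and $I=I(y,v)$, and let $\cN$ witness that $v\in E$. Note that
$\sup(Y\cap v)>\gamma$. Every member of $\cN$ of cardinality at most $\mu$ is a
subset of $\cN$. As $\mu$ is a strong limit, it follows that $\cN$ contains all
subsets of each of its members of cardinality less than $\mu$.

The set of $\alpha$ such that $(\{\alpha\},j)\in x_t$ for some $j$ is bounded in
$\lambda$. It contains $u(v_{i'})>v$ for each $i'\in D$ above $i$. Hence
$x_t\notin\cN$, and so $t\notin\cN$. If $z\in I$, then $X_z\in\cN$ and
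$x_t\in X_z\setminus\cN$. Therefore
\begin{enumerate}
\item[$(*)_6$] for every $z\in I$ we have $x_t\in X_z$ and $|X_z|=\lambda$.
\end{enumerate}

\smallskip\noindent\underline{Step D}: some $b<v$ satisfies $(*)_1$.

If $v'\in Y$ is above $v$, then $u(v')>v$. So every $(\alpha,j)\in S_t$ with
$\alpha<v$ belongs to $S_t^{<i+1}$, and the set $H$ of these $\alpha$ has
cardinality at most $\mu_i$. Let $\beta<v$ be given by Claim \ref{stab}, and for
$m<\theta$ let
\[
W_m=\{(\alpha,j)\in S_t:\alpha\in A_{\beta,m}\}.
\]
For some $\sigma<\mu$, the set $W_m$ is a subset of
$A_{\beta,m}\times(\theta\times\sigma\times\sigma)\in\cN$. So $W_m$ is small and
belongs to $\cN$. By \ref{R2} we get $f([W_m])\in I$. We claim:
\begin{enumerate}
\item[$(*)_7$] for every $z\in I$ there is $m<\theta$ with $z\preceq f([W_m])$.
\end{enumerate}

Let $z\in I$. By elementarity there is $t_1\in T\cap\cN$ with $x_{t_1}\in X_z$.
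Since $t_1\neq t$, by $(*)_4$ the set $K_1=S_t\cap S_{t_1}$ is included in a small
set that belongs to $\cN$. So $K_1\in\cN$. Now $t$ witnesses the statement
\[
\text{there is }t_2\in T\text{ with }x_{t_2}\in X_z\text{ and }
S_{t_2}\cap S_{t_1}=K_1,
\]
whose parameters are in $\cN$. Choose such a $t_2$ in $\cN$. As before,
$K_2=S_t\cap S_{t_2}$ is small and belongs to $\cN$. By $(*)_3$,
\[
x_t\cap x_{t_1}\cap x_{t_2}\subseteq[K_1\cup K_2].
\]
For $\ell=1,2$, elementarity gives $\alpha_\ell<v$ and $m_\ell<\theta$ with
$K_\ell\subseteq A_{\alpha_\ell,m_\ell}\times J$. Also $K_\ell\subseteq S_t$, so
the first coordinates of its members lie in $H$. By the choice of $\beta$ we have
$K_1\cup K_2\subseteq W_m$ for all large $m$. Now $(*)_7$ follows from $(*)_6$ and
\ref{R3}.

Since $\cf(v)>\theta$, the ordinals $f([W_m])$ are bounded below $v$. By
elementarity, the ordinals closed under $*$ are unbounded in $v$. So some $b<v$
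satisfies $(*)_1$, and hence $b=b_y(v)$ does.

\smallskip\noindent\underline{Step E}: the contradiction.

Let $\alpha=u(v)$. By the choice of $\varphi$ there is a label $j$ with
$(\alpha,j)\in S_t$; let $a=a_{\alpha,j}$. By $(*)_4$ we have $x_t\cap p_j=a$, so
$x_t\le a\vee\neg p_j$.

Since $a\in\cN$, clause \ref{R2} gives $f(a)\in I$. By $(*)_1$ there is
$z\in I\cap b$ with $f(a)\preceq z$. By $(*)_6$ and \ref{R3}, applied with
$x_0=x_1=x_2=x_t$, we have $z\preceq f(a\vee\neg p_j)$. So \ref{R4} gives
$f(a)=z*f(p_j)$.

Now $z<b$, and $f(p_j)<\gamma<\sup(Y\cap v)<b$, and $b$ is closed under $*$. Thus
\[
f(a_{\alpha,j})<b=b_y(v)<u(v)=\alpha .
\]
As $\alpha>\gamma$, this contradicts $(*)_5$.
\end{proof}

\begin{claim}\label{semi}
Under the assumptions of Theorem \ref{main}, for every semigroup $S$ of
cardinality $\lambda$ there is a Boolean algebra $B$ of cardinality $\lambda$
such that $(B,\wedge)$ does not embed into $S$. Hence there is no universal
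Boolean algebra, lattice or semigroup in $\lambda$.
\end{claim}

\begin{proof}
Let $*$ be the product of $S$, and let $z\preceq y$ mean $zy=yz=z$. It suffices
to show that if $f$ embeds $(B,\wedge)$ into $S$, then $(f,f)$ is a
representation. Clauses \ref{R1} and \ref{R2} are clear.

For \ref{R3}, let $x=x_0\wedge x_1\wedge x_2\le w$. Then $zf(x)=z$, so
$zf(w)=zf(x)f(w)=zf(x)=z$, and symmetrically $f(w)z=z$. For \ref{R4}, we compute
\[
zf(p)=zf(a\vee\neg p)f(p)=zf(a)=f(a).\qedhere
\]
\end{proof}

\subsection{Groups}

We use the classical coding of a Boolean algebra by a Boolean power of a finite
simple group. Extra generators are added to secure \ref{R3}. We write
$[g,h]=ghg^{-1}h^{-1}$.

\begin{claim}\label{group}
Under the assumptions of Theorem \ref{main}, there is no universal group in
$\lambda$.
\end{claim}

\begin{proof}
Let $\Gamma\le\Delta$ be the alternating groups on $\{0,\dots,4\}$ and
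$\{0,\dots,8\}$. Let $\rho=(5\,6)(7\,8)\in\Delta$, which commutes with $\Gamma$.
Every $\gamma\in\Gamma$ is a commutator, so fix $\gamma',\gamma''\in\Gamma$ with
$\gamma=[\gamma',\gamma'']$.

Let $G$ be a group of cardinality $\lambda$. Let $M_0$ be the set of pairs $(h,k)$
of functions from $\Gamma$ to $G$, and write $hk$ for their pointwise product.
Let $M_1$ be the set of pairs $(c,K)$, where $c$ is a function from $\Gamma$ to
$G$ and $K\subseteq G$ is finite. Let $M$ be the disjoint union of $M_0$ and
$M_1$, with the following structure.
\begin{itemize}
\item $(h,k)\preceq(c,K)$ if $hk=c$ and every member of $\ran(h)$ commutes with
every member of $K$.
\item $(h,k)\preceq(h',k')$ if $(h,k)\preceq(h'k',\ran(k'))$. There are no other
instances of $\preceq$.
\item $(h,k)*(h',k')=(h'',k'')$, where $h''(\gamma)=[h(\gamma'),h'(\gamma'')]$ and
$k''$ is determined by $h''k''=hk$. On other arguments $*$ is arbitrary.
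\end{itemize}
Let $B$ be given by Theorem \ref{main} for $M$, and regard it as an algebra of
subsets of a set $\Omega$. Let $\mathbf d:[B]^2\to B$ take every value on the
pairs from each subset of $B$ of cardinality $\lambda$.

Take a group $L$ with a central involution, also called $\rho$, and with elements
$s_{x,q}$ $(x\in B,\ q\in\Omega)$ such that for $x\ne x'$,
\[
[s_{x,q},s_{x',q}]=
\begin{cases}1&\text{if }q\in\mathbf d(x,x'),\\ \rho&\text{otherwise.}\end{cases}
\]
For example, let $V$ be the $\mathbb F_2$-vector space with basis $B\times\Omega$,
and let $L=V\times\mathbb F_2$ with product
$(a,\epsilon)(a',\epsilon')=(a+a',\epsilon+\epsilon'+\psi(a,a'))$ for a suitable
bilinear form $\psi$. Let $H$ be the free product of $\Delta$ and $\Gamma\times L$
amalgamated over $\Gamma\times\langle\rho\rangle$.

We work in the power $H^\Omega$. For $\delta\in\Delta$ and $x\in B$, let
$\delta_x$ be $\delta$ on $x$ and $1$ elsewhere. Let
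$\Delta_x=\{\delta_x:\delta\in\Delta\}$, and define $\Gamma_x$ likewise. Let
$s_x=\langle s_{x,q}:q\in\Omega\rangle$. The group $N$ generated by all the
$\delta_x$ and $s_x$ has cardinality $\lambda$. We show that it does not embed
into $G$.

Suppose that $N\le G$. Let $h_x(\gamma)=\gamma_x$ for $\gamma\in\Gamma$, and put
\[
f(x)=(h_x,h_{\neg x})\in M_0,\qquad
f^+(x)=(h_\Omega,\ \Delta_{\neg x}\cup\{s_x\})\in M_1 .
\]
We check that this is a representation, which contradicts the choice of $B$.
Clause \ref{R1} holds because $[\gamma'_x,\gamma''_{x'}]=\gamma_{x\wedge x'}$.
Clause \ref{R2} holds because $\Gamma$ commutes with $L$, and elements with
disjoint supports commute.

For \ref{R3}, we have $z=(h,k)\in M_0$ with $hk=h_\Omega$. Let $C$ be the
centralizer of $\ran(h)$ in $G$. The set $\{x\in B:\Delta_x\subseteq C\}$ is closed
under meets, because $\Delta$ is perfect. It is then closed under joins, because
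$\delta_{x\vee x'}=\delta_x\delta_{x'}\delta_{x\wedge x'}^{-1}$. So it contains
$r=\neg x_0\vee\neg x_1\vee\neg x_2$, and $r\ge\neg w$. As $|X_z|=\lambda$, there
are $x,x'\in X_z$ with $\mathbf d(x,x')=w$. Then $\rho_{\neg w}=[s_x,s_{x'}]\in C$.
Since $\Delta$ is simple, the conjugates of $\rho_{\neg w}$ under $\Delta_r$
generate $\Delta_{\neg w}$. So $\Gamma_{\neg w}\subseteq C$, that is,
$z\preceq f(w)$.

For \ref{R4}, again $z=(h,k)\in M_0$ with $hk=h_\Omega$. Let $a'=p\wedge\neg a$.
The assumption says that $\ran(k)$ commutes with $\Gamma_a$ and that $\ran(h)$
commutes with $\Gamma_{a'}$. So conjugation by
$h(\gamma')=\gamma'_\Omega\,k(\gamma')^{-1}$ is trivial on $\Gamma_{a'}$, and on
$\Gamma_a$ it agrees with conjugation by $\gamma'_\Omega$. As
$\gamma''_p=\gamma''_a\gamma''_{a'}$, we get
\[
[h(\gamma'),\gamma''_p]=[\gamma'_\Omega,\gamma''_a]=\gamma_a .
\]
Hence $z*f(p)=f(a)$.
\end{proof}

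\section{Proving that guessing systems exist}\label{s2}

Throughout this section we assume $2^\mu>\lambda$. A club \emph{defeats} a family
of thin sequences if no member of the family guesses it. In that case its
subclubs defeat the family too.

For $\cP\subseteq[\lambda]^{<\mu}$ with $|\cP|\le\lambda$, let $\cY(\cP)$ be the
family of all narrow thin sequences whose union is included in a member of $\cP$.
As $\mu$ is a strong limit, $|\cY(\cP)|\le\lambda$.

\begin{observation}\label{obs}
If $E$ defeats $\cY(\cP)$, $Z\in\cP$ and $\gd$ is high, then
$\gd\cap\{\cf(v):v\in Z\cap E\}$ is bounded in $\mu$.
\end{observation}

\begin{proof}
Otherwise choose distinct $v_i\in Z\cap E$ $(i<\theta)$ with
$\mu_i<\cf(v_i)\in\gd$. Since $\theta\to(\theta,\omega)^2$, there is an increasing
subsequence of length $\theta$. It gives a member of $\cY(\cP)$ that guesses $E$.
\end{proof}

\subsection{Uncountable cofinality}

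\begin{claim}\label{unc}
If $\theta>\aleph_0$, then there is a narrow guessing system.
\end{claim}

\begin{proof}
Suppose not. For $Z\in[\lambda]^{<\mu}$ let
$\ga_Z=\{\cf(w):w\in Z,\ \cf(w)>|Z|+\theta\}$. Let $\gb_Z\subseteq\ga_Z$ be given
by Fact \ref{pcf}, and let $F_Z\subseteq\prod\gb_Z$ be cofinal and of cardinality
at most $\lambda$.

We define families $\cP_n\subseteq[\lambda]^{<\mu}$ of cardinality at most
$\lambda$, and clubs $E_n$, for $n<\omega$. Let $\cP_0=[\lambda]^1$. Given
$\cP_n$, let $E_n$ defeat $\cY(\cP_n)$. By Observation \ref{obs}, for each
$Z\in\cP_n$ there is a cardinal $\tau_n(Z)<\mu$ such that
\begin{enumerate}
\item[$(*)_1$] if $w\in Z\cap E_n$, then $\cf(w)\le\tau_n(Z)$ or $\cf(w)\in\gb_Z$.
\end{enumerate}
For $Z\in\cP_n$ and $h\in F_Z$ let
\begin{align*}
Z[n,h]=Z&\cup\{\sup(E_n\cap w):w\in Z\}\\
&\cup\{e_w(\nu):w\in Z\cap E_n,\ \nu<\cf(w)\le\tau_n(Z)\}\\
&\cup\{e_w(h(\cf w)):w\in Z,\ \cf(w)\in\gb_Z\},
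\end{align*}
and let $\cP_{n+1}$ consist of all these sets. Put $E=\bigcap_nE_n$. We claim:
\begin{enumerate}
\item[$(*)_2$] for every $X\in[E]^\theta$ there are $Z_n\in\cP_n$ with
$X\subseteq\bigcup_nZ_n$.
\end{enumerate}

Let $Z_0=\{\sup X\}$. Given $Z_n$, choose $h\in F_{Z_n}$ such that
$e_w(h(\cf w))\ge\sup(X\cap w)$ for all $w\in Z_n$ with $\cf(w)\in\gb_{Z_n}$. This
is possible because these cofinalities exceed $|Z_n|+\theta$. Let
$Z_{n+1}=Z_n[n,h]$.

Let $\gamma\in X$, and suppose that $w=\min(Z_n\setminus\gamma)$ is above
$\gamma$. If $w\notin E_n$, then $\gamma\le\sup(E_n\cap w)<w$. If $w\in E_n$, then
by $(*)_1$ one of the last two lines in the definition of $Z_n[n,h]$ supplies a
point of $[\gamma,w)$. Either way $\min(Z_{n+1}\setminus\gamma)<w$. There is no
infinite descending sequence of ordinals, so $\gamma\in Z_n$ for some $n$. This
proves $(*)_2$.

Identify the tree ${}^{<\theta}\mu$, which has cardinality $\mu$, with a subset of
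$E$. Since $\theta$ is regular and uncountable, by $(*)_2$ each of its $2^\mu$
branches of length $\theta$ has $\theta$ nodes in a single member of
$\bigcup_n\cP_n$. These nodes determine the branch. But the members of
$\bigcup_n\cP_n$ have only $\lambda$ subsets altogether, a contradiction.
\end{proof}

\subsection{Countable cofinality}

The last paragraph of the preceding proof fails when $\theta=\aleph_0$. We use
$\omega_1$ clubs instead, and a scale keeps the number of candidate sequences
down to $\lambda$.

\begin{claim}\label{ctble}
If $\theta=\aleph_0$ and $\mu<\aleph_\mu$, then there is a guessing system.
\end{claim}

\begin{proof}
Let $\ga=\Reg\cap(\mu_0,\mu)$, let $\gb$ be given by Fact \ref{pcf}, and let
$\gd=\ga\setminus\gb$. Then $\gd$ is high and unbounded in $\mu$. Any $\mu$ members
of $\prod\gb$ have a $<^*$-upper bound. So there is a sequence
$\langle h_\xi:\xi<\lambda\rangle$ which is increasing and cofinal in
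$(\prod\gb,<^*)$.

Let $\varepsilon,\delta<\lambda$ have cofinalities $\aleph_0$ and $\aleph_1$
respectively, let $\cE$ be a countable set of clubs, and let $i<\omega$. Define
$\cl_i(\varepsilon,\delta,\cE)$ to be the least set that contains $\varepsilon$
and, with each member $w$, also contains:
\begin{enumerate}[label=(\roman*)]
\item\label{c1} $\sup(E\cap w)$ for every $E\in\cE$;
\item\label{c2} $e_w(\nu)$ for every $\nu<\cf(w)$, if $w$ is a limit ordinal and
$\cf(w)\le\mu_i$;
\item\label{c3} $e_w(h_\xi(\cf w))$ for every $\xi\in\ran(e_\delta)$, if
$\cf(w)\in\gb$.
\end{enumerate}
This set has cardinality at most $\mu_i$. For an increasing $k:\omega\to\omega$,
the sets
\[
Y_i=\{v\in\cl_i(\varepsilon,\delta,\cE):\
e_\varepsilon(k(i))<v\le e_\varepsilon(k(i+1))\text{ and }\mu_i<\cf(v)\in\gd\}
\]
form a thin sequence $\bar Y(\varepsilon,\delta,k,\cE)$. Let $\cY_\cE$ be the
family of these sequences as $\varepsilon,\delta,k$ vary, so that
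$|\cY_\cE|\le\lambda$.

Suppose that no $\cY_\cE$ is a guessing system. Choose clubs $E_\alpha$
$(\alpha<\omega_1)$ such that $E_\alpha$ defeats $\cY_{\cE_\alpha}$, where
$\cE_\alpha=\{E_\beta:\beta<\alpha\}$. Let $E=\bigcap_{\alpha<\omega_1}E_\alpha$.
Choose an increasing sequence $\langle\gamma_i:i<\omega\rangle$ in $E$ with
$\mu_i<\cf(\gamma_i)\in\gd$, and let $\varepsilon$ be its supremum. After passing
to a subsequence, there is an increasing $k$ with
\[
e_\varepsilon(k(i))<\gamma_i\le e_\varepsilon(k(i+1))\qquad(i<\omega).
\]

Let $\langle N_\alpha:\alpha<\omega_1\rangle$ be a continuous chain of countable
elementary submodels of $(\cH(\chi),\in)$ with $N_\alpha\in N_{\alpha+1}$, where
$N_0$ contains $\gb$ and the sequences $\langle e_w\rangle$,
$\langle h_\xi\rangle$, $\langle E_\alpha\rangle$ and $\langle\gamma_i\rangle$.
Let $N$ be its union and let $\delta=\sup(N\cap\lambda)$. Then
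$\omega_1\subseteq N$ and $\cf(\delta)=\aleph_1$. The ordinals
$\sup(N_\alpha\cap\lambda)$ belong to $N$ and form a closed unbounded subset of
$\delta$. So $N\cap\ran(e_\delta)$ is unbounded in $\delta$. We claim:
\begin{enumerate}
\item[$(*)_1$] there is $n<\omega$ such that whenever $\mu_n<\kappa\in\gb$ and
$\nu\in N\cap\kappa$, we have $\nu<h_\xi(\kappa)$ for some
$\xi\in N\cap\ran(e_\delta)$.
\end{enumerate}
Indeed, for each $\alpha$ the function $\kappa\mapsto\sup(N_\alpha\cap\kappa)$
belongs to $N\cap\prod\gb$. So there are $\xi_\alpha\in N\cap\ran(e_\delta)$ and
$n_\alpha<\omega$ such that $h_{\xi_\alpha}$ exceeds it above $\mu_{n_\alpha}$. Take
$n$ equal to $n_\alpha$ for uncountably many $\alpha$.

For $i\ge n$ let $Z_i=\bigcup_{\alpha<\omega_1}\cl_i(\varepsilon,\delta,\cE_\alpha)$,
and let $v_i$ be the least member of $Z_i\cap N$ which is $\ge\gamma_i$. By
\ref{c2} we have $e_\varepsilon(k(i+1))\in Z_i\cap N$. So $v_i$ exists and
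$v_i\le e_\varepsilon(k(i+1))$. We claim:
\begin{enumerate}
\item[$(*)_2$] $v_i\in E$ and $\mu_i<\cf(v_i)\in\gd$.
\end{enumerate}
This is clear if $v_i=\gamma_i$, so assume that $w=v_i$ is above $\gamma_i$. By
minimality, $Z_i\cap N$ does not meet $[\gamma_i,w)$.

If $w\notin E_\beta$ for some $\beta$, then $\sup(E_\beta\cap w)$ is in
$Z_i\cap N\cap[\gamma_i,w)$ by \ref{c1}. So $w\in E$, and in particular $w$ is a
limit ordinal. Let $\kappa=\cf(w)$, and let $\nu$ be least with
$e_w(\nu)\ge\gamma_i$. Both belong to $N$. If $\kappa\le\mu_i$, then $e_w(\nu)$ is
in $Z_i\cap N\cap[\gamma_i,w)$ by \ref{c2}. If $\mu_i<\kappa\in\gb$, take $\xi$ as
in $(*)_1$; then $e_w(h_\xi(\kappa))$ is in $Z_i\cap N\cap[\gamma_i,w)$ by
\ref{c3}. Hence $\mu_i<\kappa\in\gd$, and $(*)_2$ holds.

Finally, choose $\alpha<\omega_1$ such that
$v_i\in\cl_i(\varepsilon,\delta,\cE_\alpha)$ for all $i\ge n$. By $(*)_2$, the
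sequence $\bar Y(\varepsilon,\delta,k,\cE_\alpha)$ has $v_i\in Y_i\cap E_\alpha$
for all $i\ge n$. So it guesses $E_\alpha$, a contradiction.
\end{proof}

\subsection{Prikry extensions}

We use the standard properties of Prikry forcing \cite[\S1]{Gi}. It is
$\lambda$-c.c.\ and adds no bounded subsets of $\mu$. A name for an ordinal below
a fixed $\gamma<\mu$ is decided by a direct extension of any condition. The
generic sequence is almost included in every set of measure one.

\begin{claim}\label{prikry}
Suppose that $\bfV=\bfW[\langle\kappa_n:n<\omega\rangle]$ is a Prikry extension
for a normal measure $U\in\bfW$ on $\mu$. Then there is a narrow guessing system.
\end{claim}

\begin{proof}
We may assume that every $\kappa_n$ is regular. Note that $2^\mu>\lambda$ holds in
$\bfW$ too, and that every club includes a club from $\bfW$. Let
$\mathbf j:\bfW\to\bfW'$ be the ultrapower embedding, and write $[g]$ for the
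element of $\bfW'$ represented by $g$.
\begin{enumerate}
\item[$(*)$] Let $r\in\bfW$ be a function on $\mu$ such that each $r(\beta)$ is a
regular cardinal of $\bfW$ in $(\beta,\mu]$. If $\cf^{\bfW}([r])>\lambda$, then
the cardinals $\rho_n=\min\{r(\kappa_n),\kappa_{n+1}\}$ form a high set.
\end{enumerate}
To see this, let $\dot h$ name a member $h$ of $\prod_n\rho_n$. For each stem
$s{}^\frown\langle\beta,\gamma\rangle$ with $s$ of length $n$, some condition with
this stem decides $\dot h(n)$, and the value is below $\min\{r(\beta),\gamma\}$. By
normality, for $U$-almost all $\gamma$ this value is a fixed
$p(s,\beta)<r(\beta)$. Let $p(\beta)=\sup_sp(s,\beta)<r(\beta)$.

By a diagonal intersection there is $A\in U$ such that
$(s{}^\frown\langle\beta,\gamma\rangle,A\setminus(\gamma+1))$ forces
$\dot h(n)\le p(\beta)$ whenever $\gamma\in A$. Hence $h(n)\le p(\kappa_n)$ for all
large $n$. The ordinal $[r]$ still has cofinality above $\lambda$ in $\bfV$. So for
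any $\lambda$ functions $h$, the corresponding ordinals $[p]$ are below a single
$[p^*]<[r]$. Then $\langle p^*(\kappa_n):n<\omega\rangle$ eventually dominates each
of these functions, and $p^*(\kappa_n)<\rho_n$ for large $n$. This proves $(*)$.

For $H\in\bfW$ of cardinality $\lambda$, let $\cP_H$ consist of the sets
$\{g(\kappa_n):n<\omega\}$, where $g\in H$ is a function from $\mu$ to $\lambda$.
Suppose that there is no narrow guessing system. Then each $\cY(\cP_H)$ is
defeated by a club from $\bfW$.

\smallskip\noindent\underline{Case 1}: $\cf^{\bfW}(\mathbf j(\mu))>\lambda$.

By $(*)$ for the constant function $\mu$, the set $\{\kappa_n:0<n<\omega\}$ is
high. In $\bfW$, for each $\delta<\lambda$ of cofinality $\mu$, fix an increasing
continuous cofinal $g_\delta:\mu\to\delta$. Let $H$ be the set of these functions,
and let $E\in\bfW$ defeat $\cY(\cP_H)$. Take such a $\delta$ which is a limit point
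of $E$. Then $g_\delta(\kappa_n)\in E$ for all large $n$, and
$\cf(g_\delta(\kappa_n))=\kappa_n$. This contradicts Observation \ref{obs}.

\smallskip\noindent\underline{Case 2}: $\cf^{\bfW}(\mathbf j(\mu))\le\lambda$.

For $\ell<\omega$ choose $H_\ell,E_\ell\in\bfW$ such that
$H_\ell\prec(\cH(\chi)^{\bfW},\in)$ has cardinality $\lambda$, the club $E_\ell$
defeats $\cY(\cP_{H_\ell})$, and
\[
\lambda\cup\{U\}\subseteq H_0,\qquad H_\ell\cup\{E_\ell\}\subseteq H_{\ell+1}.
\]
Let $E\in\bfW$ be a club included in every $E_\ell$. We have
$\lambda^+\le(2^\mu)^{\bfW}<\mathbf j(\mu)$. So there is $\gamma\in\mathbf j(E)$
which has cofinality $\lambda^+$ in $\bfW'$, and hence in $\bfW$.

As $\mathbf j[\lambda]\subseteq H_0$ is cofinal in $\mathbf j(\lambda)$, the
ordinals $v_\ell=\min((H_\ell\cap\mathbf j(\lambda))\setminus\gamma)$ are defined.
They do not increase, so fix $\ell$ with $v_\ell=v_{\ell+1}=v$. Then
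$v\in\mathbf j(E_\ell)$, since otherwise $\sup(\mathbf j(E_\ell)\cap v)$ would lie in
$H_{\ell+1}\cap[\gamma,v)$. Also $\cf^{\bfW}(v)>\lambda$. This is clear if
$v=\gamma$. If $v>\gamma$, it holds because $H_\ell\cap v$ is not cofinal in $v$.

Choose $g\in H_\ell$ with $g:\mu\to E_\ell$ and $[g]=v$, and let
$r(\beta)=\cf^{\bfW}(g(\beta))$. Then $\cf^{\bfW}([r])=\cf^{\bfW}(v)>\lambda$. By the
case assumption it follows that $\mu<[r]<\mathbf j(\mu)$. Hence for all large $n$,
\[
\kappa_n<r(\kappa_n)=\cf(g(\kappa_n))<\kappa_{n+1}.
\]
Apply $(*)$, after changing $r$ on a null set. It shows that for large $n$ these
cofinalities form a high set, which is unbounded in $\mu$. Since every
$g(\kappa_n)$ is in $E_\ell$, this contradicts Observation \ref{obs}.
\end{proof}

\section{Putting the parts together}\label{s3}

\begin{proof}[Proof of Theorem \ref{A}]
Each of the four classes is universally axiomatized and has the joint embedding
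property (for Boolean algebras we require $0\neq1$). So its existentially closed
members all have the same universal theory. If $2^\mu=\mu^+$, a saturated model of
cardinality $\mu^+$ of the theory of one of them is universal for the class.

Now assume $2^\mu>\mu^+$, and suppose first that $\mu$ is a strong limit. There is
a guessing system by Claim \ref{unc} or Claim \ref{ctble}, and
$\mu^+\nrightarrow[\mu^+]^2_{\mu^+}$ by Fact \ref{col}. Claims \ref{semi} and
\ref{group} show that (b)--(e) all fail.

Suppose next that $\mu$ is not a strong limit. Then
$2^\kappa\ge\mu^{\cf(\mu)}\ge\mu^+$ for all large $\kappa<\mu$. If $2^\kappa=\mu^+$
for all of these, then $2^\mu=(2^{<\mu})^{\cf(\mu)}=\mu^+$, contrary to our
assumption. So $\kappa^+<\mu^+<2^\kappa$ for some $\kappa<\mu$. By
\cite[Theorem 3.10]{KS}, quoted in the introduction, there is no universal linear
order in $\mu^+$.

On the other hand, each of (b)--(d) provides a semigroup of cardinality $\mu^+$
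that embeds $(L,\min)$ for every linear order $L$ of cardinality $\mu^+$. Its
idempotents are partially ordered by $e\le e'\iff ee'=e'e=e$, and any linear
extension of this partial order is a universal linear order. So (b)--(d) fail.
\end{proof}

\begin{observation}\label{nonrefl}
Suppose that $\bfV$ is a $\mu^+$-c.c.\ generic extension of a model $\bfW$ in
which $\mu$ is regular, and that $\mu$ remains a cardinal. Then
$\mu^+\nrightarrow[\mu^+]^2_{\mu^+}$ holds in $\bfV$.
\end{observation}

\begin{proof}
The set $\{\delta<\mu^+:\cf^{\bfW}(\delta)=\mu\}$ remains stationary. It does not
reflect, as witnessed by closed unbounded sets from $\bfW$. Apply Fact \ref{col}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
There is a narrow guessing system, by Claim \ref{unc} in case (a) and by Claim
\ref{prikry} in case (b). In case (b) the partition relation holds by Observation
\ref{nonrefl}. Apply Claims \ref{simple}, \ref{semi} and \ref{group}.
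\end{proof}

\begin{conclusion}\label{PSmodels}
Assume $\mathrm{GCH}$, let $\mu$ be supercompact, and let $\theta<\mu$ be regular.
Then in some forcing extension:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\mu$ is a strong limit of cofinality $\theta$ and $2^\mu>\mu^+$;
\item there is a universal graph in $\mu^+$;
\item the simple theory $T_\theta$ has no universal model in $\mu^+$, and there is
no universal Boolean algebra or group in $\mu^+$.
\end{enumerate}
\end{conclusion}

\begin{proof}
Clauses (a) and (b) are the main theorem of \cite{PS}. The last step of that
construction is Prikry forcing if $\theta=\aleph_0$, and Magidor forcing
otherwise, and both are $\mu^+$-c.c. So (c) holds in the same model, by Theorem
\ref{B} and Observation \ref{nonrefl}.
\end{proof}

\begin{remark}
1) By Stone duality, Theorem \ref{A} says that for singular $\mu<\aleph_\mu$,
some compact space of weight $\mu^+$ maps onto all compact spaces of weight $\mu^+$
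if and only if $2^\mu=\mu^+$.

\noindent 2) Under the assumptions of Theorem \ref{main}, no countable complete
theory that interprets an infinite Boolean algebra has a universal model in
$\lambda$. Indeed, by compactness every Boolean algebra of cardinality $\lambda$
embeds into the algebra interpreted in some model of cardinality $\lambda$. This
covers the completions of Peano arithmetic, for example.
\end{remark}

\begin{question}\label{Q}
Let $\mu$ be a strong limit singular cardinal with $2^\mu>\mu^+$.

\noindent 1) Can there be a universal linear order in $\mu^+$? Claim \ref{graph}
needs an arbitrary graph, and we have no substitute for it in a linear order.

\noindent 2) Can $T_{\aleph_0}$ have a universal model in $\mu^+$ when
$\mu=\aleph_\omega$? The system of Claim \ref{ctble} is not narrow.

\noindent 3) Can there be a universal Boolean algebra in $\mu^+$? By our results
$\mu$ would be a fixed point of the aleph function, and either
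$\cf(\mu)=\aleph_0$ or $\mu^+\to[\mu^+]^2_{\mu^+}$.
\end{question}

\end{document}
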